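\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator*{\avg}{avg}

\title{Asymptotic zero distribution of orthogonal polynomials in $\C^d$ for almost every weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau$ be a Bernstein-Markov measure on a regular compact set $K\subset\C^d$ with Green function $V_K$, and let $w$ be a random smooth weight, which may be arbitrarily close to $1$. We show that almost surely, \emph{every} sequence of polynomials $p_n$ of degree $n$, orthogonal in $L^2(w\tau)$ to the polynomials of lower degree, has normalized zero currents converging to $dd^cV_K$. Orthogonality up to degree $n-o(n)$ is enough, and an external field is allowed. We also show that the common zeros of $k$ orthogonal polynomials with prescribed leading terms converge to $(dd^cV_K)^k$, which for $k=d$ is the equilibrium measure. Both statements can fail for $w=1$.

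As an application, for almost every weight we describe the zeros of random sums of orthonormal polynomials with arbitrary non-degenerate i.i.d.\ coefficients, under no moment condition at all.
\end{abstract}

\section{Introduction}

The subject of this paper is the limiting distribution of the zeros of orthogonal polynomials in $\C^d$, $d\ge1$.

\medskip

Let $K\subset\C^d$ be a regular compact set with Green function $V_K$, let $\tau$ be a Bernstein-Markov measure on $K$, and let $\{q_\alpha\}$ be its orthonormal polynomials. A great deal is known about the random sums
\begin{equation}\label{E:H}
H_n(z)=\sum_{|\alpha|\le n}\eta_\alpha q_\alpha(z)
\end{equation}
with i.i.d.\ coefficients. Their zeros are asymptotically distributed according to $dd^cV_K$. For Gaussian coefficients this goes back to Shiffman and Zelditch \cite{SZ} and Bloom and Shiffman \cite{BS}. Bloom and Dauvergne \cite{BD} proved convergence in probability for every non-degenerate law with
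\begin{equation}\label{E:tail}
\PP(\log|\eta_\alpha|>t)=o(t^{-d}).
\end{equation}
See \cite{IZ,D} for the sharp almost sure theory in one variable, and \cite{BL,BDL} for external fields.

\medskip

Much less is known about the zeros of the $q_\alpha$ themselves. If $K\subset\C$ has empty interior and connected complement, they follow the equilibrium measure \cite{StT}. In general they do not, as the polynomials $z^n$ on the unit circle show. On the circle the Szeg\H{o} recursion is available. It gives limits along subsequences \cite{MS} and for random recurrence coefficients (\cite{Si}, Section 10.5), and there is a single measure for which every probability measure on the closed disk is a limit point \cite{SiT}. With an external field in the plane, the zeros lie on curves in solvable cases such as \cite{BBLM}. The general asymptotics of Hedenmalm and Wennman \cite{HW} do not reach far enough inside the support of the equilibrium measure to locate them.

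\medskip

In several variables, the general results concern either norms \cite{Z} or the whole family at once. For instance, Bloom \cite{B} showed that the regularization of $\limsup_\alpha|\alpha|^{-1}\log|q_\alpha|$ equals $V_K$ outside the polynomial hull of $K$. On the torus and the ball the $q_\alpha$ are multiples of $z^\alpha$, so their limiting zero distribution depends on the direction of $\alpha$ and is never $dd^cV_K$. We know of no earlier theorem giving the distribution of the zeros, or of the common zeros, of individual orthogonal polynomials on a general set in $\C^d$.

\medskip

We show that such examples are exceptional. Replace $\tau$ by $w\tau$, where $w$ is a random weight which does not depend on $n$, and which may be smooth and arbitrarily close to $1$. In Theorem \ref{T:main} we prove that almost surely
\begin{equation}\label{E:intro}
\frac1n\log\frac{|p_n|}{\|p_n\|_{L^2(\tau)}}\to V_K\qquad\text{in } L^1_{loc}(\C^d)
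\end{equation}
for \emph{every} sequence of non-zero polynomials $p_n$ of degree at most $n$ which are orthogonal in $L^2(w\tau)$ to the polynomials of degree at most $m_n=n-o(n)$. In particular, $|\alpha|^{-1}\log|q_\alpha|\to V_K$ along the full sequence and in all directions. No smoothness of $K$ or $\tau$ is required, and the theorem holds with a continuous external field. It fails for analytic weights, and it fails if $n-o(n)$ is replaced by $(1-\delta)n$ (Remark \ref{R:sharp}).

\medskip

In Theorem \ref{T:common} we treat common zeros. Almost surely, the normalized current of integration over the common zeros of $k$ orthogonal polynomials converges to $(dd^cV_K)^k$. This covers any $k$ consecutive $q_\alpha$, and any $k$ distinct monic orthogonal polynomials of degree $n$. Here the leading terms are prescribed in advance, and we do not claim uniformity over all $k$-tuples.

\medskip

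Finally we return to the sums \eqref{E:H}. Theorem \ref{T:sums} states that for almost every weight and \emph{every} non-degenerate law,
$$
\frac1n\log|H_n|-\frac1n\max_{|\alpha|\le n}\big(\log|\eta_\alpha|+|\alpha|V_K\big)\to0\qquad\text{in probability in }L^1_{loc}(\C^d).
$$
This describes the zeros on both sides of the threshold \eqref{E:tail}. For the one-variable Kac ensemble, limit laws beyond the threshold were found by Kabluchko and Zaporozhets \cite{KZ}.

\medskip

That small noise can regularize the eigenvalues of a non-normal operator is known from work of \'Sniady \cite{Sn} and Sj\"ostrand \cite{Sj}, among others. Our results are in the same spirit, but the proof is different. An orthogonal polynomial $p$ is a rational function of the weight, so at a typical weight its derivative on a ball cannot be exponentially larger than $p$ is on that ball. Differentiating the orthogonality relations turns this into a bound on products $pr$, where $r$ is a polynomial peaking in the ball. The submean inequality then shows that for any limit $u$ of the functions in \eqref{E:intro}, the difference $u-V_K$ has increments of order $\rho^2$ on average at distance $\rho$. It is therefore constant. To treat all orthogonal polynomials at once, we construct one which depends polynomially on the weight and is nearly the smallest on a given ball.

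\section{Preliminaries}

Let $\cP_n$ be the space of holomorphic polynomials on $\C^d$ of degree at most $n$, and let $N=\dim\cP_n$. We set $dd^c=\frac i\pi\partial\bar\partial$, so that $Z_p:=dd^c(\frac1n\log|p|)$ is the normalized zero current of $p\in\cP_n$. We write $\avg$ for an average with respect to Lebesgue measure. A ball is \emph{rational} if its centre and radius are rational.

\medskip

Throughout, $K\subset\C^d$ is compact and non-pluripolar, $Q:K\to\R$ is continuous, and
$$
V=V_{K,Q}:=\sup\big\{u\in psh(\C^d)\;:\;u\le\log^+|z|+O(1),\ u\le Q\text{ on }K\big\}.
$$
We assume that $V$ is continuous. When $Q=0$ we have $V=V_K$, and this says that $K$ is regular. The probability measure $(dd^cV)^d$ is the (weighted) equilibrium measure. We fix a finite measure $\tau$ on $K$ with the Bernstein-Markov property
$$
\max_K|p|e^{-nQ}\le e^{o(n)}\|p\|_n\quad(p\in\cP_n),\qquad\text{where}\quad\|p\|_n^2:=\int|p|^2e^{-2nQ}d\tau .
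$$
For a continuous function $w$ on $K$, a ball $B\subset\C^d$, and $p,r\in\cP_n$, put
$$
\langle p,r\rangle_{n,w}=\int p\bar r\,e^{-2nQ}w\,d\tau,\qquad\langle p,r\rangle_{n,B}=\int_Bp\bar r\,e^{-2nV}dz,
$$
where $dz$ is Lebesgue measure. If $w>0$ on $K$, the norm $\|\cdot\|_{n,w}$ is comparable to $\|\cdot\|_n$ with constants independent of $n$.

\medskip

We write $A_n\lesssim B_n$ if $A_n\le e^{o(n)}B_n$. The term $o(n)$ may depend on fixed data, such as the weight or a ball, but it is uniform in the polynomials and points involved. The definition of $V$, the Bernstein-Markov property, and the inequality $V\le Q$ on $K$ give
\begin{equation}\label{E:BW}
|p|\lesssim\|p\|_ne^{nV}\ \text{ on }\C^d,\qquad\|p\|_n\lesssim\max_K|p|e^{-nV}\qquad(p\in\cP_n).
\end{equation}
In particular $\|p\|_{n,B}\lesssim\|p\|_n$. Since $V$ is continuous, the Siciak-Zaharjuta formula holds locally uniformly (\cite{BL}, Section 3). That is, for each $z$ in a fixed compact set there is $g\in\cP_n$ with
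\begin{equation}\label{E:peak}
|g|\le e^{nV}\ \text{ on }\C^d,\qquad|g(z)|\gtrsim e^{nV(z)}.
\end{equation}

We use the following compactness theorem (\cite{H}, Theorems 3.2.12 and 3.2.13).

\begin{theorem}\label{T:H}
A sequence $u_n\in psh(\C^d)$ which is locally bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{loc}$ to some $u\in psh(\C^d)$. Along such a subsequence, $\limsup_n\max_S(u_n-g)\le\max_S(u-g)$ for every compact $S$ and continuous $g$.
\end{theorem}

For $h\in\cP_j\setminus\{0\}$, the functions $\frac1j\log(|h|/\max_K|h|)$ are at most $V+\max|Q|$ and have maximum $0$ on $K$. They therefore form a bounded set in $L^1_{loc}$. So for each ball $B$ there is a constant $C$ with
\begin{equation}\label{E:mean}
\log\max_K|h|\le\avg_B\log|h|+Cj\qquad(h\in\cP_j,\ j\ge1).
\end{equation}

The next lemma is a form of a standard criterion (compare \cite{SZ1} and \cite{BD}).

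\begin{lemma}\label{L:compact}
Let $p_n\in\cP_n$ satisfy $\|p_n\|_n=e^{o(n)}$, and let $u_n=\frac1n\log|p_n|$.
\begin{enumerate}[nosep,label=(\roman*)]
\item Every subsequence has a further subsequence along which $u_n\to u$ in $L^1_{loc}$, where $u\le V$ is plurisubharmonic, $\max_K(u-V)=0$, and
$$\limsup_n\tfrac1n\log\|p_n\|_{n,B}\le\max_{\bar B}(u-V)\qquad\text{for every ball }B.$$
\item $u_n\to V$ in $L^1_{loc}$ if and only if $\|p_n\|_{n,B}\gtrsim1$ for every rational ball $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:BW}, $u_n\le V+o(1)$ and $\max_K(u_n-V)\to0$, so (i) follows from Theorem \ref{T:H}. In (ii), ``only if'' follows from Jensen's inequality. Conversely, the hypothesis forces any limit $u$ in (i) to equal $V$ on a dense set. Upper semicontinuity gives $u=V$.
\end{proof}

\section{Construction of random weights}\label{S:weights}

Identify $\C^d$ with $\R^{2d}$ and choose a cube $[-L,L]^{2d}$ containing $K$. For $\gamma\in\mathbb N^{2d}$ let
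$$T_\gamma(x)=\prod_{l=1}^{2d}\cos\big(\gamma_l\arccos(x_l/L)\big)$$
be the Chebyshev polynomials of the cube. A polynomial $\phi$ of degree $D$ in the real variables can be written as $\sum_{|\gamma|\le D}c_\gamma T_\gamma$, where $|c_\gamma|$ is at most $4^d$ times the maximum of $|\phi|$ on the cube.

\medskip

Let $w_0$ be any real continuous function on $K$. Our random weight is
\begin{equation}\label{E:w}
w=w_0+\sum_\gamma a_\gamma\xi_\gamma T_\gamma,
\end{equation}
where
\begin{enumerate}[nosep,label=(\roman*)]
\item the $a_\gamma$ are positive constants with $a_\gamma^{1/|\gamma|}\to1$ as $|\gamma|\to\infty$;
\item the $\xi_\gamma$ are independent real random variables with uniformly bounded densities, and $\sum a_\gamma|\xi_\gamma|<\infty$ almost surely.
\end{enumerate}
Let $\Omega_+$ be the event that $w>0$ on $K$.

\begin{example}\label{Ex:smooth}
Take $w_0=1$, $\xi_\gamma$ uniform on $[-1,1]$, and $a_\gamma=\epsilon e^{-\sqrt{|\gamma|}}$. Then $w$ is smooth, it tends to $1$ in $C^\infty$ as $\epsilon\to0$, and $\PP(\Omega_+)=1$ for small $\epsilon$.
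\end{example}

Set $\Gamma_n=\{\gamma:|\gamma|\le n^2\}$. The following lemma is the only place where the decay condition in (i) is used.

\begin{lemma}\label{L:test}
For $p,r\in\cP_n$,
$$
\|pr\|_{2n}\lesssim\max_{\gamma\in\Gamma_n}a_\gamma\big|\langle p,r\rangle_{n,T_\gamma}\big|.
$$
\end{lemma}

\begin{proof}
Fix $\delta>0$, and choose a real polynomial $\psi$ with $e^{-\delta}\le\psi e^{2V}\le1$ on the cube. Then $\phi=\bar pr\psi^n$ has degree at most $Cn$ in the real variables, where $C=2+\deg\psi$. By \eqref{E:BW} in degree $2n$, we have $|\phi|\lesssim\|pr\|_{2n}$ on the cube. Its Chebyshev coefficients $c_\gamma$ obey the same bound. Since $V\le Q$ on $K$,
$$
\sum_{|\gamma|\le Cn}c_\gamma\langle p,r\rangle_{n,T_\gamma}=\int|pr|^2\psi^ne^{-2nQ}d\tau\ge e^{-\delta n}\|pr\|_{2n}^2 .
$$
The sum has $O(n^{2d})$ terms, and $a_\gamma\gtrsim1$ for each of them. So the maximum in the lemma is $\gtrsim e^{-\delta n}\|pr\|_{2n}$. As $\delta$ is arbitrary, the lemma follows.
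\end{proof}

We next record how orthogonal polynomials depend on $w$. Let $E\subset\cP_n$ be a subspace. Let $h_1,\dots,h_k\in\cP_n$ be orthonormal, and orthogonal to $E$, for the constant weight $1$. Let $G$ be the Gram matrix of a fixed basis of $E$ for $\langle\cdot,\cdot\rangle_{n,w}$. If $\det G\ne0$, there are unique polynomials
\begin{equation}\label{E:pi}
p_i\in h_i+E\qquad\text{with}\qquad\langle p_i,r\rangle_{n,w}=0\quad\text{for all }r\in E .
\end{equation}
By Cramer's rule, $\det G$ and $(\det G)p_i$ are polynomials of degree at most $N$ in the variables $\xi_\gamma$. For $\lambda\in\C^k$ write $p_\lambda=\sum\lambda_ip_i$. If $w>0$, then
\begin{equation}\label{E:Riesz}
|\lambda|\le\|p_\lambda\|_n\le C_w|\lambda|,
\end{equation}
because on the coset $\sum\lambda_ih_i+E$, the norm $\|\cdot\|_n$ is minimized by $\sum\lambda_ih_i$ and the norm $\|\cdot\|_{n,w}$ by $p_\lambda$.

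\medskip

Write $\partial_\gamma=\partial/\partial\xi_\gamma$. Suppose that $p\in\cP_n$ depends differentiably on the weight and remains orthogonal to $E$. Differentiating $\langle p,r\rangle_{n,w}=0$ for a fixed $r\in E$ gives
\begin{equation}\label{E:deriv}
\langle\partial_\gamma p,r\rangle_{n,w}=-a_\gamma\langle p,r\rangle_{n,T_\gamma}.
\end{equation}
Lemma \ref{L:test} therefore yields our basic inequality:
\begin{equation}\label{E:basic}
\|pr\|_{2n}\lesssim\max_{\gamma\in\Gamma_n}\big|\langle\partial_\gamma p,r\rangle_{n,w}\big|\qquad\text{for all }r\in E.
\end{equation}

\section{Zeros of orthogonal polynomials}

This section is deterministic. We begin with a criterion for equidistribution in terms of products.

\begin{theorem}\label{T:criterion}
Let $p_n\in\cP_n$ with $\|p_n\|_n=1$. Suppose that for every rational ball $B$ there are $r_n\in\cP_n$ such that
$$
\|r_n\|_n\lesssim1\lesssim\|r_n\|_{n,B}\qquad\text{and}\qquad\|p_nr_n\|_{2n}\lesssim\|p_n\|_{n,B}.
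$$
Then $\frac1n\log|p_n|\to V$ in $L^1_{loc}(\C^d)$.
\end{theorem}

\begin{proof}
Let $u$ be a subsequential limit as in Lemma \ref{L:compact}, and set $f=u-V$. Since $\max_Kf=0$, it is enough to show that $f$ is constant.

Fix a rational ball $B$ and put $M_B=\max_{\bar B}f$. Along a further subsequence, $\frac1n\log|r_n|$ converges to a plurisubharmonic function $v\le V$. By Lemma \ref{L:compact}(i), $v(z_B)=V(z_B)$ at some point $z_B\in\bar B$. The bound on $p_nr_n$, together with \eqref{E:BW} and Lemma \ref{L:compact}(i), gives $u+v\le2V+M_B$ almost everywhere. Hence
$$
v\le V-(f-M_B)^+\qquad\text{almost everywhere.}
$$
The submean inequality for $v$ at $z_B$ now shows that for every $\rho>0$,
$$
\avg_{B(z_B,\rho)}(f-M_B)^+\le\avg_{B(z_B,\rho)}V-V(z_B).
$$
Let $z$ be any point with $f(z)>-\infty$, and let $B\ni z$ shrink to $z$. Then $z_B\to z$, and $M_B\to f(z)$ by upper semicontinuity. Thus
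\begin{equation}\label{E:corner}
\avg_{|h|<\rho}\big(f(z+h)-f(z)\big)^+\le\avg_{|h|<\rho}\big(V(z+h)-V(z)\big).
\end{equation}
For a smooth function $\chi\ge0$ with compact support, the integral of the right side against $\chi$ equals
$$\int V(z)\avg_{|h|<\rho}\big(\chi(z-h)-\chi(z)\big)dz=O(\rho^2)\qquad\text{as }\rho\to0.$$
So the left side of \eqref{E:corner} has integral $O(\rho^2)$ over any bounded set. The substitution $(z,h)\mapsto(z+h,-h)$ gives the same bound for the negative part. Therefore, for every bounded set $D$,
\begin{equation}\label{E:rho2}
\int_D\avg_{|h|<\rho}|f(z+h)-f(z)|\,dz=O(\rho^2).
\end{equation}
It is well known that such an estimate forces $f$ to be constant (compare \cite{Br}). Indeed, for a test function $\theta$ and a real coordinate $h_l$ of $h$, Taylor's formula gives
$$
\int\theta(z)\avg_{|h|<\rho}h_l\big(f(z+h)-f(z)\big)dz=-\frac{\rho^2}{2d+2}\int f\,\frac{\partial\theta}{\partial x_l}\,dz+O(\rho^3).
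$$
The left side is $O(\rho^3)$ by \eqref{E:rho2}, so all distributional derivatives of $f$ vanish. Hence $u=V+c$ almost everywhere, and so everywhere, since both sides are plurisubharmonic.
\end{proof}

From now on we fix integers $0\le m_n<n$ with $m_n/n\to1$. For a positive weight $w$ define
$$
\cO_n=\cO_n(w):=\{p\in\cP_n\;:\;\langle p,r\rangle_{n,w}=0\text{ for all }r\in\cP_{m_n}\}.
$$
When $m_n=n-1$, this is the space of all orthogonal polynomials of degree $n$. In every case $\dim\cO_n=o(n^d)$. This lets us construct the polynomials $r_n$ needed in Theorem \ref{T:criterion}.

\begin{lemma}\label{L:local}
Let $w>0$ on $K$, and let $B$ be a ball. For large $n$ there are $r_n\in\cP_{m_n}$ with $\|r_n\|_n\lesssim1\lesssim\|r_n\|_{n,B}$ and
$$
|\langle p,r_n\rangle_{n,w}|\le\|p\|_{n,B}\qquad\text{for all }p\in\cP_n.
$$
\end{lemma}

\begin{proof}
We first find $g\in\cP_n$ with
\begin{equation}\label{E:g}
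\|g\|_{n,B}=1,\qquad\|g\|_n\lesssim1,\qquad\langle p,g\rangle_{n,B}=0\ \text{ for all }p\in\cO_n.
\end{equation}
Fix $\epsilon>0$ and a ball $B'\subset B$, with centre $z$, on which $V$ varies by at most $\epsilon$. Let $C$ bound both $|V|$ on $K\cup B$ and the constant in \eqref{E:mean} for $B'$. Choose $0<\delta<1$ with $3C\delta\le\epsilon$, and put $j=\lfloor\delta n\rfloor$. Let $g_0\in\cP_{n-j}$ satisfy \eqref{E:peak} in degree $n-j$ at $z$.

For large $n$ we have $\dim\cP_j>\dim\cO_n$. So there is $h\in\cP_j$ with $\max_K|h|=1$ such that $g_0h$ satisfies the orthogonality condition in \eqref{E:g}. By \eqref{E:BW}, $\|g_0h\|_n\lesssim e^{Cj}$. By the submean inequality for $\log|g_0|$ and \eqref{E:mean},
$$
\avg_{B'}\big(\log|g_0h|-nV\big)\ge-2Cj-\epsilon n-o(n).
$$
Jensen's inequality then gives $\|g_0h\|_n\lesssim e^{2\epsilon n}\|g_0h\|_{n,B}$. Since $\epsilon$ is arbitrary, minimizing $\|g\|_n$ subject to the first and third conditions in \eqref{E:g} gives the second.

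Now define $r_n\in\cP_n$ by
$$
\langle p,r_n\rangle_{n,w}=\langle p,g\rangle_{n,B}\qquad\text{for all }p\in\cP_n.
$$
The last inequality of the lemma follows from Cauchy-Schwarz. Also $r_n$ is orthogonal to $\cO_n$, so $r_n\in\cP_{m_n}$. Taking $p=g$ gives $\|r_n\|_{n,w}\gtrsim1$. Taking $p=r_n$ gives $\|r_n\|_{n,w}^2\le\|r_n\|_{n,B}\lesssim\|r_n\|_{n,w}$. Together these prove the remaining bounds.
\end{proof}

\section{Almost sure convergence}

The only probabilistic estimate needed for our main theorem is a crude form of the classical bounds of Boole and Cartan on logarithmic derivatives.

\begin{lemma}\label{L:log}
Let $P$ be a polynomial of degree at most $D$ in $t\in\R$, with values in a complex Hilbert space of dimension $N$. For $\Lambda>0$, the set where $\|P'(t)\|>\Lambda\|P(t)\|$ has Lebesgue measure at most $2ND^2/\Lambda$.
\end{lemma}

\begin{proof}
At such a point, some coordinate $P_i\not\equiv0$ in an orthonormal basis satisfies $|P_i'(t)|>\Lambda|P_i(t)|$. Since $P_i'/P_i=\sum(t-t_l)^{-1}$, summed over the roots of $P_i$, the point $t$ lies within $D/\Lambda$ of a root. There are at most $ND$ roots in all.
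\end{proof}

\begin{theorem}\label{T:main}
Let $w$ be the random weight \eqref{E:w}. Almost surely on $\Omega_+$, for every ball $B\subset\C^d$,
$$
\lim_{n\to\infty}\ \sup_{p\in\cO_n(w),\ \|p\|_n=1}\ \int_B\Big|\frac1n\log|p|-V\Big|\,dz=0 .
$$
In particular, $Z_{p_n}\to dd^cV$ for every sequence of non-zero polynomials $p_n\in\cO_n(w)$.
\end{theorem}

\begin{proof}
Apply the construction \eqref{E:pi} with $E=\cP_{m_n}$ and $k=s:=N-\dim E$. On $\Omega_+$, the polynomials $p_1,\dots,p_s$ form a basis of $\cO_n$. Fix a rational ball $U$, and let $A$ be the matrix of the positive definite form
$$
\lambda^*A\lambda=\|p_\lambda\|_{n,U}^2,\qquad\lambda\in\C^s.
$$
Let $\mu$ be its smallest eigenvalue. By \eqref{E:Riesz} and Lemma \ref{L:compact}(ii), it suffices to prove that $\mu\gtrsim1$ almost surely on $\Omega_+$, for each $U$.

\medskip

Put $\tilde p_i=(\det G)p_i$ and $\tilde A=(\det G)^2A$. Thus $\tilde A$ is the Gram matrix of the $\tilde p_i$ on $U$, and its entries are polynomials of degree at most $2N$ in each real variable $\xi_\gamma$. Using the adjugate matrix, define
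$$
R_j=\sum_{i=1}^s(\operatorname{adj}\tilde A)_{ij}\,\tilde p_i,\qquad j=1,\dots,s.
$$
Each $R_j$ is a $\cP_n$-valued polynomial of degree at most $2N^2$ in $\xi_\gamma$. Condition on the other variables and apply Lemma \ref{L:log} with $\Lambda=e^{\sqrt n}$. The densities are uniformly bounded, and $N$, $s$ and $|\Gamma_n|$ grow polynomially. So by a union bound and the Borel-Cantelli lemma, almost surely, for every rational ball $B$ and all large $n$,
\begin{equation}\label{E:logder}
\|\partial_\gamma R_j\|_{n,B}\le e^{\sqrt n}\|R_j\|_{n,B}\qquad\text{for all }j\le s,\ \gamma\in\Gamma_n.
\end{equation}
Fix a positive weight with this property.

\medskip

We claim that some $R_j$ is nearly as small on $U$ as an element of $\cO_n$ can be. Let $e_1,\dots,e_s$ be the standard basis of $\C^s$. Then $R_j$ is a non-zero multiple of $p_\lambda$ with $\lambda=A^{-1}e_j$, and $\|p_\lambda\|_{n,U}^2=(A^{-1})_{jj}\le\mu^{-1}$. As $\sum_j|A^{-1}e_j|^2\ge\mu^{-2}$, we can choose $j=j(n)$ with $|\lambda|^2\ge(s\mu^2)^{-1}$. By \eqref{E:Riesz}, the polynomial $R=R_{j(n)}$ satisfies
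\begin{equation}\label{E:select}
\|R\|_{n,U}^2\le s\mu\,\|R\|_n^2 .
\end{equation}

Now let $B$ be any rational ball, and let $r_n\in\cP_{m_n}$ be given by Lemma \ref{L:local}. Each $R_j$ remains orthogonal to $\cP_{m_n}$ as the weight varies. Hence \eqref{E:basic}, Lemma \ref{L:local} and \eqref{E:logder} give
$$
\|Rr_n\|_{2n}\lesssim\max_{\gamma\in\Gamma_n}|\langle\partial_\gamma R,r_n\rangle_{n,w}|\le\max_{\gamma\in\Gamma_n}\|\partial_\gamma R\|_{n,B}\lesssim\|R\|_{n,B},
$$
where the index $j(n)$ is held fixed in the derivative. Theorem \ref{T:criterion} therefore applies to $R/\|R\|_n$. By Lemma \ref{L:compact}(ii), $\|R\|_{n,U}\gtrsim\|R\|_n$. Comparing this with \eqref{E:select} gives $\mu\gtrsim1$.
\end{proof}

\begin{corollary}\label{C:product}
Almost surely on $\Omega_+$, we have $\|pr\|_{2n}\gtrsim\|p\|_n\|r\|_n$ for all $p\in\cO_n$ and $r\in\cP_n$.
\end{corollary}

\begin{proof}
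Otherwise, for some $\delta>0$ and along a subsequence, there are $p_n\in\cO_n$ and $r_n\in\cP_n$ of norm one with $\|p_nr_n\|_{2n}\le e^{-\delta n}$. Let $v$ be a limit of $\frac1n\log|r_n|$. Theorem \ref{T:main} and \eqref{E:BW} give $V+v\le2V-\delta$. This contradicts $\max_K(v-V)=0$.
\end{proof}

\begin{example}
Let $\tau$ be area measure on $K=\{|z|\le2\}\subset\C$, and let $Q=|z|^2/2$. For $w=1$ the monic orthogonal polynomial of degree $n$ is $z^n$. For the weights of Example \ref{Ex:smooth}, however small $\epsilon$ is, its zeros almost surely converge to the uniform distribution on the unit disk.
\end{example}

\begin{remark}\label{R:sharp}
Since $w_0$ is arbitrary, Theorem \ref{T:main} holds for almost every smooth positive weight in the sense of prevalence \cite{HSY}. It cannot be improved in the following three directions.

\smallskip

(a) The $a_\gamma$ cannot decay geometrically. For bounded $\xi_\gamma$ the weight would then be real analytic, and for positive analytic weights on the unit circle the zeros stay in a compact subset of the open disk \cite{NT}.

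\smallskip

(b) The condition $m_n/n\to1$ is necessary for every weight. If $m_n\le(1-\delta)n$, then $\dim\cO_n\ge cn^d$, so $\cO_n$ contains a polynomial vanishing to order $c'n$ at the origin. Any limit of the corresponding potentials has a logarithmic pole there.

\smallskip

(c) ``Almost every'' cannot be read in the sense of Baire category. On the circle, the weights $|P|^{-2}$ with $P$ a polynomial are dense among smooth positive weights, and for them all but $\deg P$ zeros of $q_n$ lie at the origin. As $q_n$ depends continuously on $w$, the measures $Z_{q_n}$ have $\delta_0$ as a limit point for a dense $G_\delta$ set of smooth positive weights.
\end{remark}

\section{Common zeros}

Fix $1\le k\le d$. For each $n\ge2$, let $\cF_n$ be a non-random collection of $e^{o(n)}$ pairs $(E,F)$ of subspaces with
$$
\cP_{m_n}\subset E\subset F\subset\cP_n,\qquad\dim F/E=k.
$$
Let $Z(E,F)\subset\C^d$ be the common zero set of the polynomials in $F$ which are orthogonal to $E$ for $\langle\cdot,\cdot\rangle_{n,w}$. There are two main examples. We may take $E=\cP_{n-1}$ and adjoin any $k$ monomials of degree $n$, which gives the common zeros of $k$ monic orthogonal polynomials. If $m_n\le n-k$, we may also let $E$ and $F$ be spanned by initial segments of the monomials in graded lexicographic order. This gives the common zeros of $k$ consecutive Gram-Schmidt polynomials.

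\medskip

For each pair, choose non-random $h_1,\dots,h_k\in F$ as in Section \ref{S:weights}, and define $p_1,\dots,p_k$ by \eqref{E:pi}. Put $Z_j=\{p_1=\dots=p_j=0\}$, so that $Z_0=\C^d$ and $Z_k=Z(E,F)$. All estimates below are uniform over $\cF_n$.

\begin{lemma}\label{L:trans}
Almost surely on $\Omega_+$, the following hold.
\begin{enumerate}[nosep,label=(\roman*)]
\item For $z$ in any fixed ball and $\lambda\in\C^k$, we have $\max_{\gamma\in\Gamma_n}|\partial_\gamma p_\lambda(z)|\gtrsim|\lambda|e^{nV(z)}$.
\item For $1\le j\le k$, the form $dp_1\wedge\dots\wedge dp_j$ does not vanish anywhere on $Z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_z\in E$ be the reproducing kernel, so that $g(z)=\langle g,r_z\rangle_{n,w}$ for $g\in E$. Testing with the polynomial from \eqref{E:peak} of degree $m_n$ shows that $\|r_z\|_n\gtrsim e^{nV(z)}$. We have $\partial_\gamma p_\lambda\in E$ and $p_\lambda\in\cO_n$. So \eqref{E:basic}, Corollary \ref{C:product} and \eqref{E:Riesz} give
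$$
\max_{\gamma\in\Gamma_n}|\partial_\gamma p_\lambda(z)|=\max_{\gamma\in\Gamma_n}|\langle\partial_\gamma p_\lambda,r_z\rangle_{n,w}|\gtrsim\|p_\lambda r_z\|_{2n}\gtrsim|\lambda|e^{nV(z)}.
$$

For (ii), we first note that if $w>0$, then the matrix $(\partial_\gamma p_i(z))_{i\le j,\,\gamma\in\Gamma_n}$ has rank $j$ for every $z$ and every $n\ge2$. Otherwise, by \eqref{E:deriv}, there is $\lambda\ne0$ with $\langle p_\lambda,r_z\rangle_{n,T_\gamma}=0$ for all $|\gamma|\le2n$. Since $\bar p_\lambda r_z$ lies in the span of these $T_\gamma$, this gives $p_\lambda r_z=0$. But $p_\lambda\ne0$, and $r_z\ne0$ because $1\in E$.

Now fix the variables $\xi_\gamma$ with $\gamma\notin\Gamma_n$, and let $\xi'=(\xi_\gamma)_{\gamma\in\Gamma_n}$ be complex. The $p_i(z)$ are rational functions of $(\xi',z)$. The set where $\det G\ne0$, $p_1=\dots=p_j=0$, and the above matrix has rank $j$ is a smooth complex algebraic variety. Its projection to $\xi'$ is critical exactly where $dp_1\wedge\dots\wedge dp_j=0$, the differentials being taken in $z$. By the algebraic form of Sard's theorem, the critical values lie in a proper algebraic subset of $\C^{\Gamma_n}$. The real points of this subset have Lebesgue measure zero, and $\xi'$ has a density.
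\end{proof}

Thus each $Z_j$ is a complex submanifold of codimension $j$, or is empty. The next lemma shows that $p_j$ has its expected size along $Z_{j-1}$, although this manifold depends on the same random weight.

\begin{lemma}\label{L:slice}
Almost surely on $\Omega_+$, for every ball $B$ and $1\le j\le k$,
$$
\frac1{n^{j-1}}\int_{Z_{j-1}\cap B}\Big|\frac1n\log|p_j|-V\Big|\,d\mathrm{vol}\to0 .
$$
\end{lemma}

\begin{proof}
For a set $I\subset\{1,\dots,d\}$ with $d-j+1$ elements, write $z=(x,y)$ with $y=(z_i)_{i\in I}$ and $x\in\C^{j-1}$. Let $S_I(y)$ be the set of points $(x,y)\in Z_{j-1}$ at which $\det(\partial p_i/\partial x_l)_{i,l<j}\ne0$. For $j=1$ this is the single point $y$. By B\'ezout's theorem, $|S_I(y)|\le n^{j-1}$. By Wirtinger's formula, for $\phi\ge0$,
\begin{equation}\label{E:Wirt}
\int_{Z_{j-1}}\phi\,d\mathrm{vol}=\sum_I\int\sum_{z\in S_I(y)}\phi(z)\,dy.
\end{equation}

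Fix $I$ and $y$. A point $z\in S_I(y)$ moves smoothly with $\xi_\gamma$. Let $D_\gamma(z)$ be the total derivative of $p_j(z)$ along this motion. At $z$ we can write $d_xp_j=\sum_{i<j}c_i\,d_xp_i$. Put $\lambda=(-c_1,\dots,-c_{j-1},1,0,\dots,0)$. Then $p_\lambda=p_j$ along the motion, and $d_xp_\lambda(z)=0$. So $D_\gamma(z)=\partial_\gamma p_\lambda(z)$, and Lemma \ref{L:trans}(i) gives, almost surely on $\Omega_+$,
\begin{equation}\label{E:speed}
\max_{\gamma\in\Gamma_n}|D_\gamma(z)|\gtrsim e^{nV(z)}\qquad\text{for all $y$ and all }z\in S_I(y)\cap B.
\end{equation}

Define
$$
Y(y)=\sup\Big\{\frac{e^b}{|p_j(z)|}\;:\;z\in S_I(y),\ \gamma\in\Gamma_n,\ b\in\mathbb Z,\ |b|\le n^2,\ |D_\gamma(z)|>e^b\Big\},
$$
with $Y=0$ if this set is empty or $\det G=0$. By the implicit function theorem, $Y$ is lower semicontinuous in $(w,y)$, hence measurable. We claim that for a constant $C$,
\begin{equation}\label{E:Ytail}
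\PP(Y(y)>s)\le n^C/s\qquad\text{for all }s>0.
\end{equation}
Fix $\gamma$, $b$, and all the variables except $t=\xi_\gamma$. The pairs $(t,z)$ with $\det G\ne0$ and $z\in S_I(y)$ form a smooth real curve, which is locally a graph over $t$. Let $\mathcal C$ be the part of it where $|p_j|<e^b/s$ and $|D_\gamma|>e^b$. The projection of $\mathcal C$ to the $t$-axis has measure at most
$$
e^{-b}\int_{\mathcal C}\big(|d\operatorname{Re}p_j|+|d\operatorname{Im}p_j|\big).
$$
Consider a point of $\mathcal C$ where $\operatorname{Re}p_j=c$ and $d\operatorname{Re}p_j\ne0$. It is a non-degenerate solution of $p_1=\dots=p_{j-1}=\operatorname{Re}p_j-c=0$. After multiplication by the real polynomial $\det G$, this is a system of $2j-1$ real polynomial equations of degree at most $N+n$ in the $2j-1$ real unknowns $(t,x)$. By B\'ezout's theorem there are at most $(N+n)^{2j-1}$ such points for each $c$. The same holds for $\operatorname{Im}p_j$. Integrating over $|c|<e^b/s$, we find that the projection has measure at most $4(N+n)^{2j-1}/s$. The density bound and a union bound over $\gamma$ and $b$ prove \eqref{E:Ytail}.

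By \eqref{E:Ytail}, $\mathbb EY(y)^{1/2}\le2n^{C/2}$. So the sum of $\int_{|y|\le n}Y^{1/2}dy$ over all $I$ and all pairs in $\cF_n$ has expectation $\lesssim1$. By Markov's inequality and the Borel-Cantelli lemma, the sum itself is almost surely $\lesssim1$. Jensen's inequality then shows that
\begin{equation}\label{E:Ylog}
\int_{|y|\le R}\log\big(1+Y(y)^{1/2}\big)\,dy=o(n)\qquad\text{for each fixed }R.
\end{equation}
For $z\in S_I(y)\cap B$, \eqref{E:speed} gives $e^{nV(z)}/|p_j(z)|\lesssim Y(y)$, while \eqref{E:BW} and \eqref{E:Riesz} give $|p_j(z)|\lesssim e^{nV(z)}$. Hence
$$
\Big|\frac1n\log|p_j(z)|-V(z)\Big|\le\frac2n\log\big(1+Y(y)^{1/2}\big)+o(1).
$$
Inserting this in \eqref{E:Wirt} and using \eqref{E:Ylog} completes the proof.
\end{proof}

\begin{theorem}\label{T:common}
Let $w$ be the random weight \eqref{E:w}. Almost surely on $\Omega_+$, for every choice of $(E_n,F_n)\in\cF_n$,
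$$
\frac1{n^k}[Z(E_n,F_n)]\to(dd^cV)^k\qquad\text{as currents on }\C^d.
$$
When $k=d$, there are $(1-o(1))n^d$ common zeros, they are all simple, and their normalized counting measure converges weakly to the equilibrium measure.
\end{theorem}

\begin{proof}
We show by induction on $j$ that $\Theta_j:=n^{-j}[Z_j]\to(dd^cV)^j$. The case $j=0$ is trivial. By Lemma \ref{L:trans}(ii) and the Poincar\'e-Lelong formula on $Z_{j-1}$,
$$
\Theta_j=dd^c(V\Theta_{j-1})+dd^c\Big(\big(\tfrac1n\log|p_j|-V\big)\Theta_{j-1}\Big).
$$
The second term tends to zero by Lemma \ref{L:slice}. The currents $\Theta_{j-1}$ are positive and $V$ is continuous, so the first term tends to $dd^c\big(V(dd^cV)^{j-1}\big)=(dd^cV)^j$. When $k=d$, the measures $\Theta_d$ have mass at most one by B\'ezout's theorem, and their limit has mass one. This gives the last statement.
\end{proof}

\section{Random sums without a moment condition}

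In this section $Q=0$, so that $V=V_K\ge0$. We fix a positive weight $w$ for which the conclusion of Theorem \ref{T:main} holds with $m_n=n-\lceil\sqrt n\rceil$. Almost every weight has this property. Let $\{q_\alpha\}$ be the orthonormal polynomials of $w\tau$, in graded lexicographic order.

\begin{theorem}\label{T:sums}
Let $\{\eta_\alpha\}$ be any non-degenerate i.i.d.\ complex random variables, and set
$$
H_n=\sum_{|\alpha|\le n}\eta_\alpha q_\alpha,\qquad M_n=\frac1n\max_{|\alpha|\le n}\big(\log|\eta_\alpha|+|\alpha|V_K\big).
$$
Then $\frac1n\log|H_n|-M_n\to0$ in probability in $L^1_{loc}(\C^d)$.
\end{theorem}

\begin{proof}
Almost surely $H_n\not\equiv0$ for large $n$. Put $u_n=\frac1n\log|H_n|$. By \eqref{E:BW}, $u_n\le M_n+o(1)$ on $\C^d$. We claim that for every ball $B$ with centre $z$ and every $\epsilon>0$,
\begin{equation}\label{E:low}
\PP\big(\sup_Bu_n<M_n(z)-2\epsilon\big)\to0.
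\end{equation}

Fix $b\ge2$. Split the indices $|\alpha|\le n$ into blocks $I$ of consecutive indices with $b\le|I|\le2b$, and let $j(I)$ be the largest degree in $I$. If $j(I)$ is large, every combination of $\{q_\alpha\}_{\alpha\in I}$ lies in $\cO_{j(I)}$. Also $\avg_BV\ge V(z)$. So the choice of $w$ provides $c>0$ such that for all blocks and all $\lambda\in\C^I$,
\begin{equation}\label{E:block}
\sup_B\Big|\sum_{\alpha\in I}\lambda_\alpha q_\alpha\Big|\ge c\,e^{j(I)(V(z)-\epsilon)}\max_{\alpha\in I}|\lambda_\alpha|.
\end{equation}
(For the finitely many possible blocks of small degree, this holds by linear independence.)

Let $\Delta(I)$ be the diameter of $\{\eta_\alpha:\alpha\in I\}$, and put $S'=\max_I\Delta(I)e^{j(I)V(z)}$. Condition on the unordered values in each block. This determines $S'$ and a block $I$ attaining it. Condition also on the coefficients outside $I$. The values in $I$ are then arranged uniformly at random. If $S'>0$, they can be divided into two non-empty groups at distance at least $\Delta(I)/2b$ from each other. The set of positions occupied by the first group is uniform among at least $b$ possibilities. By \eqref{E:block}, two arrangements with different sets of positions give polynomials $H_n$ which differ by at least $cS'e^{-\epsilon n}/2b$ in the supremum norm on $B$. Hence
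\begin{equation}\label{E:perm}
\PP\big(\sup_B|H_n|<cS'e^{-\epsilon n}/4b\big)\le1/b.
\end{equation}

It remains to compare $S'$ with
$$S:=\max_I\max_{\alpha\in I}|\eta_\alpha|e^{j(I)V(z)}\ge e^{nM_n(z)}.$$
By non-degeneracy there is $c_0>0$ with $\theta:=\sup_x\PP(|\eta_0-x|\le c_0)<1$. Looking at the last block, we see that $S'\ge c_0e^{nV(z)}$ with probability at least $1-\theta^{b-1}$.

Let $\alpha^*$ be the first index attaining $S$, and let $R$ be large. For each $\alpha$ fix another index $\beta(\alpha)$ in the same block. Let $\mathcal A_\alpha$ be the event that $|\eta_\alpha|>R$ and that $\alpha$ is the first maximizer among the indices other than $\beta(\alpha)$. This event is independent of $\eta_{\beta(\alpha)}$, and together with $|\eta_{\beta(\alpha)}|\le R$ it implies $\alpha^*=\alpha$. So $\sum_\alpha\PP(\mathcal A_\alpha)\le1/\PP(|\eta_0|\le R)$, and therefore
$$
\PP\big(|\eta_{\alpha^*}|>R,\ |\eta_{\beta(\alpha^*)}|>R\big)\le\frac{\PP(|\eta_0|>R)}{\PP(|\eta_0|\le R)}.
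$$
Outside this event, the block of $\alpha^*$ contains a value of modulus at most $R$, so $S\le Re^{nV(z)}+S'$. When also $S'\ge c_0e^{nV(z)}$, we get $S\le(1+R/c_0)S'$. With \eqref{E:perm}, this bounds the upper limit of the probability in \eqref{E:low} by
$$
\frac1b+\theta^{b-1}+\frac{\PP(|\eta_0|>R)}{\PP(|\eta_0|\le R)}.
$$
Letting $b,R\to\infty$ proves \eqref{E:low}.

By \eqref{E:low}, every subsequence has a further subsequence along which, almost surely, $\liminf(\sup_Bu_n-M_n(z))\ge0$ for every rational ball $B$ with centre $z$. Fix such an outcome. Since $|M_n(x)-M_n(y)|\le|V(x)-V(y)|$, the functions $M_n-M_n(0)$ are precompact for locally uniform convergence. Suppose they converge to $M$ along a subsequence. By Theorem \ref{T:H}, we may also assume that $u_n-M_n(0)\to u$ in $L^1_{loc}$, where $u\le M$ and $\max_{\bar B}u\ge M(z)$ for all these balls. Upper semicontinuity gives $u=M$. Hence $u_n-M_n\to0$ almost surely along the chosen subsequence, which proves convergence in probability.
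\end{proof}

\begin{remark}
Under \eqref{E:tail} we have $M_n\to V_K$ in probability, which recovers the theorem of \cite{BD} for these weights. Suppose instead that $t^d\,\PP(\log|\eta_0|>t)\to c\in(0,\infty)$. Then the points $(|\alpha|/n,\frac1n\log|\eta_\alpha|)$ converge in law to a Poisson process $\{(t_i,x_i)\}$ on $[0,1]\times(0,\infty)$ with intensity
$$\frac{cd}{(d-1)!}\,t^{d-1}x^{-d-1}\,dt\,dx.$$
Points of height at most $\delta$ contribute at most $V_K+\delta$ to $M_n$, while $M_n\ge V_K-o(1)$ locally uniformly in probability. Theorem \ref{T:sums} therefore gives
$$
\frac1n\log|H_n|\to\sup_i\,(x_i+t_iV_K)\qquad\text{in law in }L^1_{loc}(\C^d).
$$
So at the threshold, the limiting potential is a random convex function of the Green function, for every regular $K$ and in every dimension.
\end{remark}

\end{document}
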